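\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Unitary characters and GMC]{Random unitary matrices and Gaussian multiplicative chaos in the $L^2$-phase: a short proof by character expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Webb's theorem that normalized powers of the modulus, and of the exponentiated argument, of the characteristic polynomial of a Haar unitary matrix converge in law to Gaussian multiplicative chaos in the $L^2$-phase. We expand the random measure in irreducible characters of the unitary group. The coefficients are explicit products, and an elementary inequality bounds them by the Wiener chaos coefficients of the limit. The theorem then follows by dominated convergence. The argument also widens the range of the exponent of the modulus from $\alpha>-\frac12$ to $\alpha>-1$.
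\end{abstract}

\maketitle

\section{Introduction}

On the unit circle, the logarithm of the characteristic polynomial $p_n$ of a large Haar distributed unitary matrix is close to a Gaussian field with logarithmic covariance \cite{ds,hko}. Kahane's theory of Gaussian multiplicative chaos (GMC) \cite{kahane} defines the exponential of such a field as a random measure, and the work of Fyodorov and Keating \cite{fk} suggested that powers of $|p_n|$ should converge to it. Webb \cite{webb} proved this for the measures with density proportional to $|p_n|^\alpha e^{\beta\,\mathrm{Im}\log p_n}$, when $\alpha>-\frac12$ and $\alpha^2+\beta^2<2$. The purpose of this note is to give an elementary proof of his theorem.

Two kinds of proof are known. The one in \cite{webb} is a second moment computation. It rests on asymptotics of Toeplitz determinants with Fisher--Hartwig singularities \cite{dik}, and in particular on the Riemann--Hilbert analysis of two merging singularities by Claeys and Krasovsky \cite{ck}. Nikula, Saksman and Webb \cite{nsw} developed this approach to cover all positive subcritical powers of the modulus; see also \cite{bf}.

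The second kind uses the random Verblunsky coefficients of Killip and Nenciu \cite{kn}. Following work of Chhaibi and Najnudel \cite{cn}, Lambert and Najnudel \cite{ln} treated the modulus and the argument, each separately, in the whole subcritical phase and for all circular ensembles. They identify the limit of a martingale built from orthogonal polynomials, and then pass to the characteristic polynomial by a second moment argument based on the branching structure of the Pr\"ufer phases. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{cmnn} have recently obtained Fisher--Hartwig asymptotics along this route.

The proof below needs no asymptotics of determinants, no two-point function and no coupling of different matrix sizes. Even the size of the normalizing constant plays no role. We write both the matrix measure and the chaos as orthogonal series in one family of polynomials and compare the coefficients. The only estimate for finite $n$ is an inequality for dimensions of representations of $U(n)$, Lemma~\ref{le:dim}, which is proved with a telescoping product.

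The identities we use are not new, and we include their short proofs. Lemma~\ref{le:coef} is the formula behind Olshanski's $zw$-measures \cite{olshanski}, and the weights $|b_\lambda|^2$ below are those of the $z$-measures of Kerov, Olshanski and Vershik \cite{kov}. Lemma~\ref{le:koike} is a form of Koike's formula for rational characters \cite{koike}. Factorizations of the dimension such as \eqref{eq:R} are familiar from gauge theory \cite{gt,as}. Characters were used to study Haar unitary matrices in \cite{ds,bd}, and recently in \cite{vx} for a problem related to critical chaos. What we have not found in the literature is the inequality of Lemma~\ref{le:dim} and the resulting proof of convergence.

Section~\ref{sec:main} states the theorem, collects the textbook facts we need and describes the plan. Section~\ref{sec:coef} computes and bounds the coefficients, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:disc} comments on the limits of the method. An appendix constructs the chaos measure.

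\section{The model, the main result, and the plan of the proof}\label{sec:main}

Let $U_n$ be Haar distributed on $U(n)$, with eigenvalues $x_1,\dots,x_n$, and let $p_n(\theta)=\det(1-e^{-i\theta}U_n)$. By Weyl's integration formula, the eigenvalues have density $|\Delta(x)|^2/n!$ with respect to the uniform probability measure on the torus. Here $\Delta(x)=\det(x_k^{n-j})_{j,k\le n}$ is the Vandermonde determinant.

\begin{definition}
Fix $\alpha>-1$ and $\beta\in\R$, and put
\[
w=\frac{\alpha-i\beta}{2},\qquad \gamma=2|w|=\sqrt{\alpha^2+\beta^2}.
\]
For $x\ne1$ on the unit circle let
\[
\psi(x)=|1-x|^\alpha e^{\beta\,\mathrm{Im}\log(1-x)}=(1-x)^w(1-\bar x)^{\bar w},
\]
with principal branches. This is a positive integrable function. Define
\[
f_n(\theta)=\prod_{k=1}^n\psi(e^{-i\theta}x_k)=|p_n(\theta)|^\alpha e^{\beta\,\mathrm{Im}\log p_n(\theta)},
\qquad
\mu_{n,\alpha,\beta}(d\theta)=\frac{f_n(\theta)}{\E f_n(\theta)}\,d\theta .
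\]
\end{definition}

The second expression for $f_n$ fixes the branch of $\mathrm{Im}\log p_n$, which is the same as in \cite{webb}. We abbreviate $\mu_{n,\alpha,\beta}$ to $\mu_n$, and write $\mu(g)$ for the integral of $g$ against a measure $\mu$.

Let $Z_1,Z_2,\dots$ be independent standard complex Gaussians, so that $\E|Z_j|^2=1$. Set
\begin{equation}\label{eq:gmc}
\begin{gathered}
X_K(\theta)=\frac12\sum_{j=1}^K\frac{Z_je^{ij\theta}+\bar Z_je^{-ij\theta}}{\sqrt j},\\
\mu_\gamma^{(K)}(d\theta)=e^{\gamma X_K(\theta)-\frac{\gamma^2}{2}\E X_K(\theta)^2}\,d\theta .
\end{gathered}
\end{equation}
The GMC measure $\mu_\gamma$ is the almost sure weak limit of $\mu_\gamma^{(K)}$. For $\gamma^2<2$ it has mean $d\theta$, and $\mu_\gamma^{(K)}(g)\to\mu_\gamma(g)$ in $L^2$ for every continuous $g$; see the appendix.

The Gaussians enter through the following classical result \cite{ds}, which our lemmas also imply (Remark~\ref{rem:ds}).

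\begin{theorem}[Diaconis and Shahshahani]\label{th:ds}
For each fixed $K$, the vector $(\Tr U_n^j/\sqrt j)_{j\le K}$ converges in law to $(Z_j)_{j\le K}$ as $n\to\infty$.
\end{theorem}

The theorem we prove is the following. For $\alpha>-\frac12$ it is the main theorem of \cite{webb}.

\begin{theorem}\label{th:main}
Let $\alpha>-1$ and $\gamma^2=\alpha^2+\beta^2<2$. As $n\to\infty$, the measure $\mu_{n,\alpha,\beta}$ converges in distribution to $\mu_\gamma$ in the space of Radon measures on the unit circle with the topology of weak convergence.
\end{theorem}

\subsection*{Characters and Schur functions}
The facts in this subsection can be found in \cite{bump} and \cite[Chapter I, \S\S3--4]{macdonald}. A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ nonzero parts. Its boxes are the pairs $\square=(i,j)$ with $1\le j\le\lambda_i$. A box has content $c=j-i$ and hook length $h$. In a product over boxes, $c$ and $h$ refer to the running box.

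The irreducible characters of $U(n)$ are indexed by integer vectors $\nu$ with $\nu_1\ge\dots\ge\nu_n$. Weyl's formulas read
\begin{equation}\label{eq:weyl}
\chi_\nu(U_n)=\frac{\det(x_k^{\nu_i+n-i})_{i,k\le n}}{\Delta(x)},\qquad
\dim\nu=\prod_{i<j}\frac{\nu_i-\nu_j+j-i}{j-i}.
\end{equation}
The characters are orthonormal, and their span is uniformly dense in the continuous class functions. In particular, an integrable class function is determined by its inner products with them. Each $\nu$ can be written uniquely as
\[
[\lambda,\kappa]=(\lambda_1,\dots,\lambda_{\ell(\lambda)},0,\dots,0,-\kappa_{\ell(\kappa)},\dots,-\kappa_1)
\]
for partitions with $\ell(\lambda)+\ell(\kappa)\le n$. We call such a pair \emph{admissible}.

We regard the Schur function $s_\lambda(u)$ as a polynomial in the power sums $u=(u_1,u_2,\dots)$. It has real coefficients, and it is homogeneous of degree $|\lambda|$ when $u_j$ is given degree $j$. The $s_\lambda$ form a basis of the polynomials in $u$. If $u_j=y_1^j+\dots+y_m^j$, then $s_\lambda(u)$ equals $\det(y_k^{\lambda_i+m-i})_{i,k\le m}/\Delta(y)$ for $\ell(\lambda)\le m$, and vanishes otherwise. The Cauchy identity (for formal series) and the hook-content formula (for $t\in\C$) are
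\begin{equation}\label{eq:schur}
\sum_\lambda s_\lambda(u)s_\lambda(v)=\exp\sum_{j\ge1}\frac{u_jv_j}{j},
\qquad
s_\lambda(t,t,\dots)=\prod_{\square\in\lambda}\frac{t+c}{h}.
\end{equation}
Taking $t=n$ gives $\dim[\lambda,\emptyset]=\dim[\emptyset,\lambda]=\prod_{\square\in\lambda}(n+c)/h$.

\subsection*{Plan of the proof}
Define
\[
a_n(\lambda,\kappa)=\frac{\E\big[f_n(0)\,\overline{\chi_{[\lambda,\kappa]}(U_n)}\big]}{\E f_n(0)},
\qquad
b_\lambda=s_\lambda(-w,-w,\dots)=\prod_{\square\in\lambda}\frac{c-w}{h},
\]
with $a_n(\lambda,\kappa)=0$ for pairs that are not admissible. For a trigonometric polynomial $g$, let $g_d=\int_0^{2\pi}g(\theta)e^{-id\theta}d\theta$. We will show that, for large $n$,
\begin{align}
\mu_n(g)&=\sum_{\lambda,\kappa}g_{|\lambda|-|\kappa|}\;a_n(\lambda,\kappa)\;H_{\lambda,\kappa}(\Tr U_n,\Tr U_n^2,\dots),\label{eq:expn}\\
\mu_\gamma(g)&=\sum_{\lambda,\kappa}g_{|\lambda|-|\kappa|}\;b_\lambda\overline{b_\kappa}\;H_{\lambda,\kappa}(\xi_1,\xi_2,\dots).\label{eq:expinf}
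\end{align}
Here the $\xi_j/\sqrt j$ are independent standard complex Gaussians, the polynomials $H_{\lambda,\kappa}$ do not depend on $n$, and both series are orthonormal expansions in $L^2$. Once we know that the coefficients converge in $\ell^2$, we can truncate both series and apply Theorem~\ref{th:ds}.

\section{The character expansion and a uniform bound on its coefficients}\label{sec:coef}

This section is devoted to the convergence of the coefficients.

\begin{proposition}\label{prop:l2}
Let $\alpha>-1$ and $\gamma^2<2$, and fix $d\in\Z$. Then
\[
\sum_{|\lambda|-|\kappa|=d}|b_\lambda b_\kappa|^2<\infty
\qquad\text{and}\qquad
\lim_{n\to\infty}\sum_{|\lambda|-|\kappa|=d}\big|a_n(\lambda,\kappa)-b_\lambda\overline{b_\kappa}\big|^2=0 .
\]
\end{proposition}

\subsection{An exact formula}

\begin{lemma}\label{le:coef}
For $\alpha>-1$ and every admissible pair,
\[
a_n(\lambda,\kappa)=\dim[\lambda,\kappa]\;\prod_{\square\in\lambda}\frac{c-w}{n+c+\bar w}\;\prod_{\square\in\kappa}\frac{c-\bar w}{n+c+w}.
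\]
\end{lemma}

\begin{proof}
The Fourier coefficients of $\psi$ are given by a classical beta integral (see e.g.\ \cite[(1)]{bw}):
\[
\hat\psi(m)=\int_0^{2\pi}\psi(e^{it})e^{-imt}\,\frac{dt}{2\pi}=\frac{(-1)^m\,\Gamma(1+\alpha)}{\Gamma(1+w-m)\,\Gamma(1+\bar w+m)} .
\]
Let $\nu=[\lambda,\kappa]$ and $l_i=\nu_i-i$. Insert \eqref{eq:weyl} into Weyl's integration formula and expand the two determinants. This gives
\[
\E\big[f_n(0)\overline{\chi_\nu(U_n)}\big]=\det\big(\hat\psi(l_i+j)\big)_{i,j\le n}.
\]
For $1\le j\le n$, the functional equation of $\Gamma$ yields $\hat\psi(l+j)=\phi(l)Q_j(l)$, where
\begin{gather*}
\phi(l)=\frac{(-1)^l}{\Gamma(w-l)\,\Gamma(1+\bar w+n+l)},\\
Q_j(l)=(-1)^j\,\Gamma(1+\alpha)\prod_{r=1}^{j-1}(w-l-r)\prod_{r=j+1}^{n}(\bar w+l+r).
\end{gather*}
Each $Q_j$ is a polynomial of degree $n-1$. So $\det(Q_j(l_i))$ is a constant multiple of $\prod_{i<j}(l_i-l_j)$, and hence of $\dim\nu$. Thus
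\[
\E\big[f_n(0)\overline{\chi_\nu(U_n)}\big]=C\,\dim\nu\,\prod_{i=1}^n\phi(\nu_i-i),
\]
with $C$ independent of $\nu$. For $\nu=0$ the left side is $\E f_n(0)>0$. Dividing, we get $a_n(\lambda,\kappa)=\dim\nu\prod_i\phi(\nu_i-i)/\phi(-i)$.

Now build $\nu$ from $0$ one box at a time, using
\[
(n+l+\bar w)\,\phi(l)=(l-w)\,\phi(l-1).
\]
A box of $\lambda$ with content $c$ moves one $l_i$ from $c-1$ to $c$, and contributes the factor $(c-w)/(n+c+\bar w)$. A box of $\kappa$ with content $c$ moves one $l_i$ from $-n-c$ to $-n-c-1$, and contributes $(c-\bar w)/(n+c+w)$. The denominators are nonzero because $n+c\ge1$ and $\mathrm{Re}\,w>-\frac12$.
\end{proof}

\subsection{An inequality for dimensions}
If $\alpha\ge0$, then $|n+c+w|\ge n+c$, and the obvious bound $\dim[\lambda,\kappa]\le\dim[\lambda,\emptyset]\dim[\emptyset,\kappa]$ already gives $|a_n(\lambda,\kappa)|\le|b_\lambda b_\kappa|$. For negative $\alpha$ we need to gain a little on every box. This is possible when $\lambda$ and $\kappa$ have nearly the same size.

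\begin{lemma}\label{le:dim}
For every admissible pair,
\begin{equation}\label{eq:R}
R:=\frac{\dim[\lambda,\kappa]}{\dim[\lambda,\emptyset]\,\dim[\emptyset,\kappa]}
=\prod_{\square\in\lambda}\prod_{\square'\in\kappa}\Big(1-\frac1{(n+c+c')^2}\Big),
\end{equation}
where $c'$ is the content of $\square'$. If moreover $d=|\lambda|-|\kappa|$ satisfies $|d|<n$, then
\begin{equation}\label{eq:dim}
\dim[\lambda,\kappa]\le e^{1+|d|}\prod_{\square\in\lambda}\frac{n+c-\frac12}{h}\;\prod_{\square\in\kappa}\frac{n+c-\frac12}{h}.
\end{equation}
\end{lemma}

\begin{proof}
Both parts use the telescoping identity
\begin{equation}\label{eq:tel}
\prod_{t=0}^{m-1}\Big(1-\frac1{(r+t)^2}\Big)=\frac{r-1}{r}\cdot\frac{r+m}{r+m-1},\qquad r>1,\ m\ge0 .
\end{equation}
Note that $n+c+c'\ge n+2-\ell(\lambda)-\ell(\kappa)\ge2$, so all factors in \eqref{eq:R} are positive.

Apply \eqref{eq:weyl} to the three dimensions in $R$. The factors belonging to a pair of positions cancel, unless $[\lambda,\kappa]$ has a positive entry $\lambda_i$ at one of them and a negative entry $-\kappa_k$ at the other. Such positions are at distance $N=n+1-i-k$, and they contribute
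\[
\frac{N\,(N+\lambda_i+\kappa_k)}{(N+\lambda_i)(N+\kappa_k)}
=\prod_{j=1}^{\lambda_i}\frac{N+j-1}{N+j}\cdot\frac{N+j+\kappa_k}{N+j+\kappa_k-1}.
\]
By \eqref{eq:tel} with $r=N+j$ and $m=\kappa_k$, the $j$th factor is the product of $1-(n+c+c')^{-2}$ over the boxes $\square'$ in row $k$ of $\kappa$, for $\square=(i,j)$. This proves \eqref{eq:R}.

Now let $|d|<n$. Then $\ell(\lambda)<n$, since either $\kappa\ne\emptyset$ or $|\lambda|=d$. Fix a box of $\lambda$ and put $r=n+c$, so that $r\ge2$. Number the boxes of $\kappa$ row by row, from left to right, as $t=0,\dots,|\kappa|-1$. Box number $t$ has content at most $t$. Hence, by \eqref{eq:tel},
\[
\prod_{\square'\in\kappa}\Big(1-\frac1{(r+c')^2}\Big)
\le\prod_{t=0}^{|\kappa|-1}\Big(1-\frac1{(r+t)^2}\Big)
\le\Big(1-\frac1r\Big)\Big(1+\frac1{|\kappa|+1}\Big).
\]
Multiply over the boxes of $\lambda$. Since $|\lambda|/(|\kappa|+1)\le1+|d|$, we obtain
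\[
R\le e^{1+|d|}\prod_{\square\in\lambda}\Big(1-\frac1{n+c}\Big).
\]
By symmetry, the same bound holds with the product taken over $\kappa$. Take the geometric mean of the two bounds and use $\sqrt{1-1/r}\le(r-\frac12)/r$. Multiplying by the hook-content formulas for $\dim[\lambda,\emptyset]$ and $\dim[\emptyset,\kappa]$ gives \eqref{eq:dim}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:l2}}
Let $A_m=\sum_{|\lambda|=m}|b_\lambda|^2$. The Cauchy identity with $u_j=-wt^j$ and $v_j=-\bar w$ gives
\begin{equation}\label{eq:A}
\sum_{m\ge0}A_mt^m=\exp\Big(\frac{\gamma^2}{4}\sum_{j\ge1}\frac{t^j}{j}\Big)=(1-t)^{-\gamma^2/4}.
\end{equation}
So $A_m=O(m^{\gamma^2/4-1})$, and $\sum_mA_m^2<\infty$ because $\gamma^2<2$. Therefore
\[
\sum_{|\lambda|-|\kappa|=d}|b_\lambda b_\kappa|^2=\sum_{m\ge0}A_mA_{m+|d|}\le\sum_{m\ge0}A_m^2<\infty .
\]
For fixed $\lambda$ and $\kappa$, \eqref{eq:R} shows that $R\to1$ as $n\to\infty$. Lemma~\ref{le:coef} and the hook-content formula then give $a_n(\lambda,\kappa)\to b_\lambda\overline{b_\kappa}$.

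Finally, $|n+c+w|=|n+c+\bar w|\ge n+c-\frac12$ because $\alpha>-1$. So Lemma~\ref{le:coef} and \eqref{eq:dim} give
\[
|a_n(\lambda,\kappa)|\le e^{1+|d|}\,|b_\lambda b_\kappa|\qquad\text{whenever } |\lambda|-|\kappa|=d \text{ and } n>|d|.
\]
The proposition follows by dominated convergence. \qed

\section{Proof of the main result}\label{sec:proof}

For a complex sequence $\tau=(\tau_1,\tau_2,\dots)$, define $H_{\lambda,\kappa}(\tau)$ by the following expansion of formal series in $u$ and $v$:
\begin{equation}\label{eq:W}
W(u,v;\tau):=\exp\sum_{j\ge1}\frac{u_j\tau_j+v_j\bar\tau_j-u_jv_j}{j}
=\sum_{\lambda,\kappa}s_\lambda(u)s_\kappa(v)H_{\lambda,\kappa}(\tau).
\end{equation}
Each $H_{\lambda,\kappa}$ is a polynomial in finitely many of the $\tau_j$ and $\bar\tau_j$. For example, $H_{\emptyset,\emptyset}=1$ and $H_{(1),(1)}=|\tau_1|^2-1$. We first evaluate these polynomials at the traces $T_n=(\Tr U_n^j)_{j\ge1}$, and then at Gaussians.

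\begin{lemma}[Koike]\label{le:koike}
For every admissible pair, $H_{\lambda,\kappa}(T_n)=\chi_{[\lambda,\kappa]}(U_n)$.
\end{lemma}

\begin{proof}
By continuity we may assume that the eigenvalues are distinct. Choose $p\ge\ell(\lambda)$ and $q\ge\ell(\kappa)$ with $p+q=n$. Substitute $u_j=y_1^j+\dots+y_p^j$ and $v_j=z_1^j+\dots+z_q^j$. Then
\[
W=W(u,v;T_n)=\frac{\prod_{i,j}(1-y_iz_j)}{\prod_{i,k}(1-y_ix_k)\,\prod_{j,k}(1-z_j/x_k)} .
\]
Let $M$ be the $n\times n$ matrix whose $k$th column consists of
\[
\frac{x_k^q}{1-y_ix_k}\quad(i\le p),\qquad\text{followed by}\qquad\frac{x_k^q}{x_k-z_j}\quad(j\le q).
\]
In this proof, $\pm$ denotes a sign that depends only on $p$ and $q$. Apply Cauchy's determinant formula
\[
\det\Big(\frac1{x_k-t_i}\Big)=\pm\frac{\Delta(x)\Delta(t)}{\prod_{i,k}(x_k-t_i)}
\]
with $t=(1/y_1,\dots,1/y_p,z_1,\dots,z_q)$. It gives
\[
\det M=\pm\,\Delta(x)\,\Delta(y)\,\Delta(z)\,W .
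\]
We compare the coefficients of $\prod_iy_i^{\lambda_i+p-i}\prod_jz_j^{\kappa_j+q-j}$ in the Taylor series of the two sides. On the right we get $\pm\Delta(x)H_{\lambda,\kappa}(T_n)$, by \eqref{eq:W} and the determinant formula for Schur functions. On the left, expanding each row in a geometric series, we get the determinant with rows $(x_k^{\lambda_i+n-i})_k$ and $(x_k^{-\kappa_j+j-1})_k$. After reversing the last $q$ rows, this is $\pm\Delta(x)\chi_{[\lambda,\kappa]}(U_n)$. Hence $H_{\lambda,\kappa}(T_n)=\pm\chi_{[\lambda,\kappa]}(U_n)$, and the case $\lambda=\kappa=\emptyset$ shows that the sign is $+$.
\end{proof}

Write $w=\frac\gamma2\omega$ with $|\omega|=1$, and put $\xi_j=-\sqrt j\;\overline{\omega Z_j}$. The variables $\xi_j/\sqrt j$ are again independent standard complex Gaussians.

\begin{lemma}\label{le:wick}
The variables $H_{\lambda,\kappa}(\xi)$, indexed by all pairs of partitions, form an orthonormal basis of $L^2(\sigma(Z_1,Z_2,\dots))$. For finitely supported complex sequences $u$ and $v$,
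\begin{equation}\label{eq:wick}
\E\big[W(u,v;\xi)\,\overline{H_{\lambda,\kappa}(\xi)}\big]=s_\lambda(u)s_\kappa(v).
\end{equation}
\end{lemma}

\begin{proof}
We have $\E e^{a\xi_j+b\bar\xi_j}=e^{jab}$ for $a,b\in\C$. So for finitely supported $u,v,u',v'$,
\[
\E\big[W(u,v;\xi)\overline{W(u',v';\xi)}\big]=\exp\sum_{j}\frac{u_j\overline{u_j'}+v_j\overline{v_j'}}{j}.
\]
By the Cauchy identity, the Taylor series of the right side is
\[
\sum_{\lambda,\kappa}s_\lambda(u)s_\kappa(v)\,\overline{s_\lambda(u')s_\kappa(v')}.
\]
Gaussians have all exponential moments, so we may differentiate under the expectation. Comparing Taylor coefficients in $\overline{u'},\overline{v'}$ gives \eqref{eq:wick}. Comparing coefficients in $u,v$ in \eqref{eq:wick} then gives orthonormality.

The $H_{\lambda,\kappa}$ have the same span as the Taylor coefficients of $W$. Every monomial in the $\tau_j,\bar\tau_j$ is, up to a constant, the top-degree term of one of these coefficients. So the span consists of all polynomials, and polynomials are dense in the $L^2$ space of a Gaussian sequence.
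\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $g$ be a trigonometric polynomial, and write $d=|\lambda|-|\kappa|$ throughout.

\emph{The expansion \eqref{eq:expn}.} Haar measure is invariant under $U\mapsto e^{i\theta}U$, and this map multiplies $\chi_{[\lambda,\kappa]}$ by $e^{id\theta}$. Hence $\E f_n(\theta)=\E f_n(0)$, and Fubini's theorem gives
\[
\E\big[\mu_n(g)\overline{\chi_{[\lambda,\kappa]}(U_n)}\big]=g_d\,a_n(\lambda,\kappa).
\]
Only finitely many $g_d$ are nonzero. By Proposition~\ref{prop:l2}, these coefficients are therefore square summable for large $n$. The integrable class function $\mu_n(g)$ is determined by them, so it lies in $L^2$ and equals its character series. With Lemma~\ref{le:koike}, this is \eqref{eq:expn}.

\emph{The expansion \eqref{eq:expinf}.} Let $u_j=-we^{-ij\theta}$ for $j\le K$ and $u_j=0$ for $j>K$. Then
\[
\sum_j\frac{u_j\xi_j+\bar u_j\bar\xi_j}{j}=\gamma X_K(\theta),\qquad
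\sum_j\frac{|u_j|^2}{j}=\frac{\gamma^2}{2}\,\E X_K(\theta)^2 .
\]
So the density of $\mu_\gamma^{(K)}$ at $\theta$ is $W(u,\bar u;\xi)$. For $K\ge|\lambda|+|\kappa|$, homogeneity gives $s_\lambda(u)s_\kappa(\bar u)=e^{-id\theta}b_\lambda\overline{b_\kappa}$. By \eqref{eq:wick},
\[
\E\big[\mu_\gamma^{(K)}(g)\overline{H_{\lambda,\kappa}(\xi)}\big]=g_d\,b_\lambda\overline{b_\kappa}.
\]
Since $\mu_\gamma^{(K)}(g)\to\mu_\gamma(g)$ in $L^2$, Lemma~\ref{le:wick} gives \eqref{eq:expinf}.

\emph{Truncation.} Put
\[
P_L=\sum_{|\lambda|+|\kappa|\le L}g_d\,b_\lambda\overline{b_\kappa}\,H_{\lambda,\kappa},
\qquad
\varepsilon_L^2=\sum_{|\lambda|+|\kappa|>L}|g_d\,b_\lambda b_\kappa|^2 .
\]
When $n\ge L$, all pairs occurring in $P_L$ are admissible. Parseval's identity for the two expansions, together with Proposition~\ref{prop:l2}, gives
\[
\lim_{n\to\infty}\E|\mu_n(g)-P_L(T_n)|^2=\varepsilon_L^2=\E|\mu_\gamma(g)-P_L(\xi)|^2,
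\]
and $\varepsilon_L\to0$ as $L\to\infty$. By Theorem~\ref{th:ds}, $P_L(T_n)\to P_L(\xi)$ in law. So for every bounded $1$-Lipschitz function $F$ and every $L$,
\[
\limsup_{n\to\infty}\big|\E F(\mu_n(g))-\E F(\mu_\gamma(g))\big|\le2\varepsilon_L .
\]
Thus $\mu_n(g)\to\mu_\gamma(g)$ in law.

Both $\mu_n$ and $\mu_\gamma$ have mean $d\theta$. Replacing $g$ by $\tilde g$ therefore changes $\mu_n(g)$ and $\mu_\gamma(g)$ by at most $2\pi\|g-\tilde g\|_\infty$ in $L^1$. So the convergence in law extends from trigonometric polynomials to all continuous $g$. For random measures on a compact metric space, this is equivalent to convergence in distribution in the weak topology \cite[Theorem 16.16]{kallenberg}.
\end{proof}

\begin{remark}\label{rem:ds}
The two lemmas of this section imply Theorem~\ref{th:ds}. Any polynomial $P$ in the $\tau_j,\bar\tau_j$ is a finite combination of the $H_{\lambda,\kappa}$. For large $n$, both $\E P(T_n)$ and $\E P(\xi)$ equal the coefficient of $H_{\emptyset,\emptyset}$, and the method of moments applies.
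\end{remark}

\section{Discussion and open problems}\label{sec:disc}

\subsection{The range of the parameters}
The condition $\alpha>-1$ cannot be relaxed, since $\E f_n(\theta)=\infty$ for $\alpha\le-1$. Correspondingly, the shift $\frac12$ in \eqref{eq:dim} is optimal. For $n=2$ and $\lambda=\kappa=(m)$, the left side is $2m+1$, while a shift $\delta$ would make the right side of order $m^{2-2\delta}$. For $\beta=0$, the range $-1<\alpha\le-\frac12$ is also covered by \cite{ln}.

The condition $\gamma^2<2$ enters only through $\sum_mA_m^2<\infty$, and it is a real limit of the method. Beyond it, the total mass of the chaos is not square integrable. The results of \cite{nsw,ln} for $2\le\gamma^2<4$ are therefore not recovered here. It would be interesting to know whether the character expansion can be combined with a truncation to reach them.

\subsection{Other ensembles}
The proof uses three features of $U(n)$: an orthonormal basis given by polynomials in the traces that do not depend on $n$, a product formula for the coefficients, and an inequality for dimensions. One may ask for analogues for the orthogonal and symplectic groups, and for the other circular ensembles, where Jack polynomials would replace characters.

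\section*{Appendix: the chaos measure in the $L^2$-phase}

We recall why the limit of \eqref{eq:gmc} exists when $\gamma^2<2$. For continuous $g$, the sequence $\mu_\gamma^{(K)}(g)$ is a martingale in $K$ with mean $\int_0^{2\pi}g\,d\theta$. Define $A_m^{(K)}$ by
\[
\sum_{m\ge0}A_m^{(K)}t^m=\exp\Big(\frac{\gamma^2}{4}\sum_{j\le K}\frac{t^j}{j}\Big).
\]
Comparison with \eqref{eq:A} shows that $0\le A_m^{(K)}\le A_m$. The covariance of $X_K$ is $\frac12\sum_{j\le K}j^{-1}\cos j(\theta-\theta')$, so Parseval's identity gives
\[
\E\big[\mu_\gamma^{(K)}(1)^2\big]
=2\pi\int_0^{2\pi}\Big|\exp\Big(\frac{\gamma^2}{4}\sum_{j\le K}\frac{e^{ij\theta}}{j}\Big)\Big|^2d\theta
\le4\pi^2\sum_{m\ge0}A_m^2<\infty .
\]
Each martingale $\mu_\gamma^{(K)}(g)$ is thus bounded in $L^2$, and converges almost surely and in $L^2$. Applying this to a countable dense set of functions containing $1$ shows that $\mu_\gamma^{(K)}$ almost surely has a weak limit $\mu_\gamma$. Its mean is $d\theta$, so it is non-trivial.

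\end{document}
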